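# Dimension Thresholds for Second-Order Collective Dynamics in Coupled Maps and Automata

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine which quasiperiodic evolutions of the order parameter can arise from a random initial state, under finite-range rules, when the frequency varies with the initial density. In one dimension there are none. In two dimensions the harmonics must fall off as a Gaussian, and this condition is also sufficient. In three or more dimensions every waveform occurs. The restrictions hold for all automata and coupled-map lattices. The converse statements hold for efficiently computable waveforms and are proved by constructing deterministic finite-state automata. Thus tunable solutions of the linear second-order equation for the order parameter occur precisely for $d\ge2$, and those of a standard nonlinear equation precisely for $d\ge3$.

**PACS:** 05.45.Ra, 05.65.+b, 05.50.+q

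---

Lattices of locally interacting units can sustain oscillations of a global average, although no unit has access to that average. Classifying such behavior is a long-standing aim of the theory of cellular automata.$^{1}$ Droplet arguments$^{2}$ speak against generic collective periods other than one and two. Nevertheless, simulations$^{3,4}$ of automata and coupled maps found order parameters which evolve quasiperiodically from random initial states. Binder and Privman$^{5,6}$ described these states by a periodic waveform with one basic frequency, sampled at integer times. They noted that the first harmonic usually dominates. On the basis of numerical fits, they proposed that the deviation $\mu(t)$ of the order parameter from its mean obeys a reversible second-order equation,

$$\mu(t+1)+\mu(t-1)=2\cos(c)\,\mu(t)+\sum_{n\ge2}b_n\mu^n(t).\tag{1}$$

Later work$^{7}$ related the phase fluctuations to kinetic roughening, by nonrigorous arguments which single out $d=2$. Rigorous rotating states were obtained by Maes and Shlosman$^{8}$ for continuous spins. Jahnel and Külske$^{9}$ obtained them for discrete spins in $d=3$, with a stochastic rule of infinite range started in a Gibbs state. Miękisz and Taati$^{10}$ obtained noise-resistant aperiodic trajectories from quasicrystalline initial states.

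Closest to the present work are the results of Hellouin de Menibus and Sablik,$^{11}$ extended to higher dimensions in Ref. 12. They characterized the connected sets of limit measures which automata reach from random states, and showed that these sets can depend on the initial density. We borrow their idea of growing blocks which compute, with the density as an input. Their theorems concern accumulation points. They do not prescribe the order parameter at a given time, as (1) requires.

An equation such as (1) has many invariant curves, whose frequencies in general differ. If it is a law of motion, the initial state should be able to select among them. Here we find when this is possible. To our knowledge, neither the restrictions derived below nor a finite-state, finite-range rule with a continuously tunable collective frequency has been obtained before.

By a *system of range* $r$ we mean a synchronous, translation-invariant rule on $\mathbb Z^d$, by which each site is updated from the sites within distance $r$ in the maximum norm. The states may be discrete or continuous, and the rule may use noise which is independent at different sites and times. An *automaton* will mean a deterministic system with finitely many states. The initial states are independent, with law $(1-p)\pi_0+p\pi_1$, where the distributions $\pi_0,\pi_1$ are part of the system. The spin $\sigma_x(t)\in[0,1]$ is a fixed function of the state at $x$, and the order parameter is

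$$m_t(p)=E\,\sigma_0(t).\tag{2}$$

Spins farther apart than $2rt$ are independent. Hence (2) is almost surely the spatial average of the spins. At fixed $t$, the noise in a sample of $\Omega$ sites is $O(\Omega^{-1/2})$, the "thermodynamic" law of Refs. 4 and 6.

Let $p$ range over a closed interval $I\subset(0,1)$ with distinct rational endpoints. A *waveform* is a continuous function $F(p,\theta)$, of period $2\pi$ in $\theta$, with values in $(0,1)$. The frequency $c(p)$ is continuously differentiable. A system *realizes* $(F,c)$ if

$$m_t(p)-F\big(p,c(p)t\big)\to0\qquad(t\to\infty)\tag{3}$$

for every $p\in I$. The amplitudes of the harmonics are

$$a_n(p)=2|F_n(p)|,\qquad F_n(p)=\frac1{2\pi}\int_0^{2\pi}F(p,\theta)e^{-in\theta}d\theta .\tag{4}$$

A function is *effective* if, at rational arguments, $j$ binary places can be computed in time polynomial in $j$ and in the number of digits of the arguments. The pair $(F,c)$ is effective if $F$, $c$ and $c'$ are. Some computability assumption is unavoidable in an existence statement, since there are only countably many rules.

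**Theorem 1.** *Suppose that $c'\neq0$ on $I$, and that $F(p,\cdot)$ is nonconstant for some $p$.*

*(a) For $d=1$, no system realizes $(F,c)$.*

*(b) For $d=2$, a system of range $r$ can realize $(F,c)$ only if*

$$a_n(p)\le\exp\left[-\frac{n^2\,p(1-p)\,c'(p)^2}{8r^2}\right]\qquad(n\ge1,\ p\in I).\tag{5}$$

*Conversely, an effective pair with $a_n(p)\le Ce^{-\gamma n^2}$ on $I$, for some $C,\gamma>0$, is realized by an automaton.*

*(c) For $d\ge3$, every effective pair is realized by an automaton.*

*In the converse of (b) and in (c), the limit (3) is uniform in $p$.*

If an arbitrarily small error is tolerated, quasiperiodicity need not be assumed. Call a sequence $f_t:I\to[0,1]$ *approximable* if, for each $\epsilon>0$, some system has $\limsup_t\sup_I|m_t-f_t|\le\epsilon$.

**Theorem 2.** *Let $d\ge2$, and let $f_t(p)$ be effective as a function of $t$ and $p$. Then $f$ is approximable if and only if*

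$$w(\delta)\equiv\limsup_{t\to\infty}\ \sup_{|p-q|\le\delta t^{-d/2}}|f_t(p)-f_t(q)|\to0\qquad(\delta\to0).\tag{6}$$

*In that case automata suffice. Condition (6) is necessary in every dimension, for any $f$.*

We begin with the restrictions. The initial state can be generated by giving each site a bit $b_x$, equal to 1 with probability $p$, and then drawing from $\pi_{b_x}$. The spin $\sigma_0(t)$ depends on only $V=(2rt+1)^d$ of these bits. Given their sum $S$, their arrangement is uniform, whatever the value of $p$. Therefore

$$m_t(p)=\sum_{S=0}^Vg_S\binom VS p^S(1-p)^{V-S},\qquad 0\le g_S\le1,\tag{7}$$

with $g_S$ independent of $p$. Such density polynomials are familiar for automata.$^{13}$ Differentiation and the Cauchy–Schwarz inequality give

$$|m_t'(p)|=\frac{|\mathrm{Cov}(g_S,S)|}{p(1-p)}\le\frac12\sqrt{\frac V{p(1-p)}} .\tag{8}$$

This is the estimate behind the correlation-length bound of Chayes, Chayes, Fisher and Spencer,$^{14}$ applied here to the light cone. If a system follows $f$ to within $\epsilon$, then (8) gives $w(\delta)\le2\epsilon+O(\delta)$. Letting $\delta\to0$ and then $\epsilon\to0$ proves that (6) is necessary.

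For $d=1$ we prove more than (a). Define

$$\hat m_T(p,\omega)=\frac1T\sum_{t=1}^Tm_t(p)e^{-i\omega t},\tag{9}$$

and call $\omega$ a frequency of the system if $\limsup_T|\hat m_T(p,\omega)|>0$ for some $p\in(0,1)$. We claim that *the set of all frequencies of a one-dimensional system has Hausdorff dimension at most $1/2$.*

It suffices to treat, for fixed $I$ and $\eta\in(0,1)$, the set $\mathcal E$ of $\omega\in[0,2\pi)$ for which the upper limit exceeds $4\eta$ at some $p\in I$. Put $T_j=\lfloor(1+\eta/4)^j\rfloor$. For $T'\le T$ we have $|\hat m_T-\hat m_{T'}|\le2(T-T')/T$. So each $\omega\in\mathcal E$ has $|\hat m_{T_j}(p,\omega)|>3\eta$ for infinitely many $j$.

Now $|\partial_\omega\hat m_T|\le T$, and $|\partial_p\hat m_T|=O(T^{1/2})$ by (8). Take a grid of $O(T^{1/2})$ values of $p$, and $M=\lceil2\pi T/\eta\rceil$ equally spaced values of $\omega$, such that rounding either variable changes $\hat m_T$ by at most $\eta$. By Parseval's identity, the sum of $|\hat m_T|^2$ over the $M$ frequencies is at most $M/T=O(1)$. For each grid value of $p$, therefore, only $O(1)$ grid frequencies have $|\hat m_T|>\eta$.

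Thus every point of $\mathcal E$ lies in infinitely many sets $\mathcal E_j$, where $\mathcal E_j$ is a union of $O(T_j^{1/2})$ intervals of length $O(1/T_j)$. Since $\sum_jT_j^{1/2-s}<\infty$ for $s>1/2$, the claim follows.

To deduce (a), choose $n\ge1$ and a subinterval of $I$ on which $F_n\ne0$. If (3) holds and $c(p)/2\pi$ is irrational, Weyl's equidistribution theorem gives $\hat m_T(p,nc(p))\to F_n(p)$. The frequencies would then fill an interval, up to a countable set. This contradicts the claim.

For $d=2$, fix $n\ge1$ and a continuous $\psi\ge0$ supported in the interior of $I$. Consider

$$Z_t=\int\psi(p)\left[m_t(p)-\tfrac12\right]e^{-inc(p)t}\,dp .\tag{10}$$

By (3) and bounded convergence, $m_t$ may be replaced by $F(p,c(p)t)$ with error $o(1)$. Approximate $F$ uniformly by its Fejér sums. Since $c'\ne0$, the Riemann–Lebesgue lemma removes all harmonics but the $n$th, and $Z_t\to\int\psi F_n$.

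On the other hand, $(V+1)\binom VSp^S(1-p)^{V-S}$ is the probability density of the $(S+1)$th smallest of $V+1$ independent uniform numbers. Denote this order statistic by $P_x$ when $S=\lfloor(V+1)x\rfloor$. Then (7) gives

$$|Z_t|\le\frac12\int_0^1\left|E\,\psi(P_x)e^{-inc(P_x)t}\right|dx .\tag{11}$$

For fixed $x\in(0,1)$, the central limit theorem for sample quantiles$^{15}$ states that $\sqrt V(P_x-x)$ is asymptotically normal, with mean zero and variance $x(1-x)$. Also $t/\sqrt V\to1/(2r)$. The integrand in (11) therefore tends to

$$\psi(x)\exp\left[-n^2x(1-x)c'(x)^2/(8r^2)\right].$$

Bounded convergence, followed by concentrating $\psi$ at a point, yields (5). The endpoints of $I$ follow by continuity.

We turn to the existence statements. All of them follow from a converse of (7).

**Proposition.** *Let $d\ge2$, $R\ge1$ and $\epsilon>0$. There is an effective constant $\kappa\in(1-\epsilon,1)$ with the following property. For every polynomial-time algorithm $g(t,N,S)$ with rational values in $[0,1]$, there are an automaton and integers $N_t$, with $N_t\ge Rt^d$ for large $t$, such that*

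$$m_t(p)=\kappa\,E\,g(t,N_t,S)+o(1)\tag{12}$$

*uniformly in $p$. Here $S$ is binomial with parameters $N_t$ and $p$.*

The automaton forms cubes with side proportional to $t$ and counts the bits in each. It then makes all sites of a cube display a computed sequence simultaneously. No stage may lose even a logarithmic factor in time, since that would destroy the result for $d=2$.

Initially each site carries its bit $b_x$, a fair bit, and a bit $\zeta_x$ equal to 1 with probability $2^{-d}$. These bits are independent and never change. All other registers start blank. Distances and neighbors refer to the maximum norm, and all rules have range one until the last step. We write $e_1,\dots,e_d$ for the unit vectors, and set $A=4d+8$.

*(i) Seeds and clocks.* A site $y$ is a *seed of level* $k\ge1$ if $\zeta=0$ at $y$ and at $y-(k+1)e_1$, while $\zeta=1$ at the $k$ sites between them. With $L=2^k$, this has probability

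$$\rho_k=\lambda L^{-d},\qquad\lambda=(1-2^{-d})^2 .$$

The run of ones serves as a counter. Its first site receives a pulse at each time $1,2,\dots$, and each site forwards every second pulse with unit delay. The seed thus receives its $j$th pulse, called *tick* $j$, at time $jL+k$. All seeds of one level tick together. A seed counts its ticks up to $2A+1$ and then stays idle.

Fix $h$ with $2^h>2A+2$. The pulses carry the number of sites traversed modulo $h$, so the seed knows $k$ modulo $h$. Each site has $h$ banks of registers, and level $k$ uses bank $k$ modulo $h$.

*(ii) Territories.* Let $D(x)$ be the distance from $x$ to the nearest seed of level $k$. At tick 1 the seeds become *new*. A new site becomes *ripe*, and a blank site with a ripe neighbor becomes new. This front reaches $x$ after $2D(x)$ steps.

At tick 2 the seeds become *settled*. A new or ripe site with a settled neighbor becomes settled, and this rule takes precedence. The second front reaches $x$ at $L+D(x)$ steps after tick 1. Sites with $D=L-1$ therefore settle without ripening, and growth stops. By tick 3 the settled set is exactly $\{D\le L-1\}$.

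At tick $2A+1$ the seeds become *dying*. A settled site with a dying neighbor becomes dying, and a dying site becomes blank. All other registers of the bank are held blank at unsettled sites. Whatever happens in them, the bank is empty by time $(2A+2)L+k$, before level $k+h$ starts. Different levels thus never interfere, and a malfunction at finitely many small levels has no lasting effect. From now on $k$ is large.

*(iii) Isolation.* Call a seed *isolated* if no other seed of its level lies within distance $2L-1$. At tick 3 each seed starts $2^d$ floods, one for each $s\in\{\pm1\}^d$. Flood $s$ spreads through settled sites by nonzero steps $v$ with $v_i\in\{0,s_i\}$. A seed which is entered by a flood is disqualified.

Two seeds within distance $2L-1$ are joined by a coordinatewise monotone path of at most $2L-1$ steps, all of whose sites are settled. Both are therefore disqualified before tick 5. The territory of an isolated seed touches no other territory, and its own floods cannot return to it. So exactly the isolated seeds remain, and only they proceed. Each isolated seed $y$, together with its flood $(+,\dots,+)$, marks the cube

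$$Q=y+\{0,\dots,L-1\}^d .$$

These cubes are disjoint. The probability that a given site lies in one of them is $L^d\rho_kq_k=\lambda q_k$, where $q_k$ is the conditional probability that a seed is isolated.

To find $q_k$, note that different lines parallel to $e_1$ are independent. Two given sites of one line are both seeds with probability at most $2\rho_k^2$, because their patterns can share at most one zero. By the Bonferroni inequalities, a segment of $4L-1$ sites contains a seed with probability $(4L-1)\rho_k[1+O(L\rho_k)]$. Here $L\rho_k\to0$, since $d\ge2$. The seed's own line contains a second one with conditional probability $O(L\rho_k)$. Multiplying over the $(4L-1)^{d-1}$ lines, we get

$$q_k\to e^{-4^d\lambda}.\tag{13}$$

*(iv) Counting.* Take $y$ as the origin, and put $|x|=\sum_ix_i$. The *parent* of $x\ne0$ in $Q$ is $x-e_i$, where $i$ is the least index with $x_i>0$. This is determined locally, since a site can see on which faces of $Q$ it lies. Each site has at most $d$ children.

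At tick 5 the seed sends a signal along the diagonal. The far corner answers with a front moving by steps $-e_i$, which reaches $x$ at a time $t_0-|x|$. Each site has an output bit $o_x$ and a carry $u_x$, initially zero, updated by

$$o_x+2u_x\ \leftarrow\ u_x+\sum_{z\ \text{child of}\ x}o_z+b_x\,\mathbf 1\{\text{the front arrives at }x\}.\tag{14}$$

The carry never exceeds $d$. Let $O_x(j)$ be the output at time $t_0-|x|+j$. Children start one step before their parent. Multiplying (14) by $2^j$ and summing thus gives, by induction from the leaves,

$$\sum_j2^jO_x(j)=b_x+\sum_{z\ \text{child of}\ x}\ \sum_j2^jO_z(j).$$

The origin therefore emits the binary digits of $S=\sum_{x\in Q}b_x$. Each digit travels along the $e_1$ edge and is stored at the first vacant site. The $dk+1$ significant digits are in place before tick $d+7$.

At that tick a Turing machine starts at the origin, using the $e_1$ axis of the territory as its tape. It reads $S$, and it reads $k$ from the run of ones. It also reads $k$ fair bits, which define a number $U$ uniform on the multiples of $2^{-k}$ in $[0,1)$.

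*(v) Writing a pattern.* Let $W(k,S,U,x)$ take values in a finite alphabet and be computable in time polynomial in $k$. We show that it can be written at every $x\in Q$ by tick $2d+8$.

The machine emits a message of $O(k)$ symbols, with pauses allowed. Every site relays what it receives from its parent, with unit delay. The message contains $k$, $S$, $U$ and $d$ counters of $k$ binary digits, initially zero, with the least significant digit first. A site with parent $x-e_i$ adds 1 to the $i$th counter as it passes, which needs one carry bit. Each site thus sees its own coordinates go by.

The message is preceded by a further counter of $\lfloor k/3\rfloor$ digits, incremented on steps along $e_1$. It shows $x_1$ modulo $\ell=2^{\lfloor k/3\rfloor}$. A site which sees only zeros in this counter stores the rest of the message, as in (iv), in the segment of $\ell$ sites beginning at itself. It then runs a Turing machine on that segment, which evaluates and writes $W$ at the $\ell$ sites in turn.

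The work space is polynomial in $k$, hence less than $\ell$. The time is $O(\ell^2+\ell\,\mathrm{poly}(k))=o(L)$. Relaying takes at most $dL$ steps, so the deadline is met. Only the meaning of "large $k$" depends on $W$.

*(vi) Simultaneous display.* We use the firing-squad theorem:$^{16}$ there is a finite-state nearest-neighbor rule which, started at one end of a segment of any length $L\ge2$, makes all its sites fire for the first time exactly $2L-2$ steps later. Start it at tick $2d+8$ on the $e_1$ edge. Let the firing sites start it on their $e_2$ lines, and so on. All of $Q$ then fires at the time

$$t_k=AL+k+B,\tag{15}$$

where the integer $B$ depends only on $d$. The sequence to be displayed is

$$G(t)=\begin{cases}\mathbf 1\{U<g(t,L^d,S)\},&t_k\le t<t_{k+1},\\ *\,,&t\ge t_{k+1},\end{cases}\tag{16}$$

where $*$ means that nothing is shown.

The display is a network of registers, each with an integer *lead* $\tau\ge0$. Every register except one has a *source*, which is a register of lead $\tau+1$ at the same or a neighboring site. The exceptional register has lead at least $t_{k+1}-t_k$ and always holds $*$. The pattern $W$ specifies the source of each register and its initial content $G(t_k+\tau)$; the leads themselves are not stored. After firing, each register copies its source at every step. By induction it holds $G(t+\tau)$ at each time $t\ge t_k$, until it is erased. Every site shows the content of one register of lead zero, and shows nothing before firing.

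It remains to lay out such a network with boundedly many registers per site. We use the H-tree, known from clock distribution in integrated circuits.$^{17}$ For $1\le j\le k$, divide $Q$ into dyadic cubes of side $2^j$. The *center* of such a cube is its lowest corner plus $2^{j-1}(1,\dots,1)$, and it carries a register of lead

$$\tau_j=1+d(2^{j-1}-1).$$

For $j=1$, this register is the source of the lead-zero registers in its cube. For $j\ge2$, join the center $a$ to the center $a+2^{j-2}s$ of each subcube, $s\in\{\pm1\}^d$, by a path with $d$ legs. The $i$th leg consists of $2^{j-2}$ steps along $s_ie_i$. The path has $\tau_j-\tau_{j-1}$ steps, and we place registers along it with leads decreasing by one per step.

Suppose that $x$ is on the $i$th leg of such a path. Then $x_{i'}$ is an odd multiple of $2^{j-2}$ for $i'<i$, and of $2^{j-1}$ for $i'>i$. Since $d\ge2$, some $i'\ne i$ exists, so $x$ and $i$ determine $j$. They also determine the cube, because the path stays inside it. Together with $s$, they determine the path. Hence at most $d2^d$ paths pass through any site, and the registers at $x$, with their leads and sources, can be listed in time polynomial in $k$.

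Finally, feed the center of $Q$ from a chain of registers with leads $\tau_k+1,\tau_k+2,\dots$. Lay this chain in a zigzag over one quadrant of the $(e_1,e_2)$ plane through the center. It has $L^2/4$ sites, which exceeds $t_{k+1}-t_k=AL+1$, and its last register is the exceptional one. The pattern $W$ is now of the kind allowed in (v). The display ends at time $t_{k+1}$, before erasure begins.

*(vii) The order parameter.* Run $J$ copies of this construction in parallel, with independent fields $\zeta$. Let $\sigma_x$ be the bit shown at $x$ by the first copy which shows one, and let $\sigma_x=0$ if none does. For large $t$, only the level with $t_k\le t<t_{k+1}$ shows anything. Which cube is read at $x$ depends only on the fields $\zeta$, and these are independent of the bits forming $S$ and $U$. Therefore

$$m_t(p)=\left[1-(1-\lambda q_k)^J\right]\left[E\,g(t,L^d,S)+O(2^{-k})\right].\tag{17}$$

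By (13), the first factor tends to $\kappa=1-(1-\lambda e^{-4^d\lambda})^J$, which exceeds $1-\epsilon$ for large $J$.

So far we have $L\ge t/(3A)$ for large $t$, where $A$ does not depend on $g$. Choose an integer $\nu$ with $(\nu/3A)^d\ge R$. Apply the construction to $g(\lfloor t/\nu\rfloor,N,S)$, and regard $\nu$ steps as one step of the final automaton. This proves the Proposition.

We can now complete the proofs of the theorems. Write $q=S/N$. Extend $f_t$, $F$ and $c'$ outside $I$ by their values at the nearest endpoint, so that $c$ is extended linearly. Each function $g$ below need only be computed with an error which tends uniformly to zero as $t\to\infty$, and then truncated to $[0,1]$.

For Theorem 2 take $g=f_t(q)$. By Chebyshev's inequality, $|q-p|>\delta t^{-d/2}$ has probability at most $1/(4R\delta^2)$. Thus (12) gives

$$\limsup_t\ \sup_I|m_t-f_t|\le(1-\kappa)+w(\delta)+\frac1{4R\delta^2}.$$

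Under (6) this is made arbitrarily small by choosing $\delta$, then $R$ and $\kappa$.

For Theorem 1(c) choose $\kappa>\max F$, and take $g=F(q,c(q)t)/\kappa$. The phase error $t|c(q)-c(p)|$ has mean $O(t^{1-d/2})$, which vanishes for $d\ge3$. Uniform continuity of $F$ gives (3).

For $d=2$ the phase error does not vanish, but it is asymptotically Gaussian and its effect can be cancelled. Put $v(p)=p(1-p)c'(p)^2/2$ on $I$, extended by its endpoint values. Let $\xi=t/\sqrt N$, so that $\xi^2\le1/R$. Take

$$g=\frac1\kappa\sum_{n=-\infty}^\infty F_n(q)\,e^{n^2\xi^2v(q)}\,e^{inc(q)t}.\tag{18}$$

Fix $\eta>0$ with $\eta<F<1-2\eta$. Choose $R$ so large that $v/R\le\gamma/2$ and that the sum in (18) is within $\eta$ of $F(q,c(q)t)$. This is possible by the Gaussian decay of the harmonics. With $\kappa>1-\eta$ we then have $0\le g\le1$.

Polynomial time suffices to evaluate (18). With $j=\lceil\log t\rceil$, keep the terms $|n|\le j$, and replace $F_n$ by the discrete Fourier coefficient formed from $4j$ equally spaced values of $F$. The resulting error in $F_n$ is $O(e^{-9\gamma j^2})$, while its multiplier is at most $e^{\gamma j^2/2}$.

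The terms of (18) are $O(e^{-\gamma n^2/2})$, so the expectation may be evaluated term by term. We have $q\to p$ in probability, and

$$t[c(q)-c(p)]-\xi c'(p)\sqrt N(q-p)\to0$$

in probability, both uniformly on $I$. The binomial central limit theorem then gives

$$E\,e^{inc(q)t}=e^{inc(p)t}\,e^{-n^2\xi^2v(p)}+o(1),\tag{19}$$

again uniformly. The Gaussian factors in (18) and (19) cancel, and (3) follows. Theorems 1 and 2 are proved.

We now return to the second-order equation. The waveform $F=\frac12+a\cos\theta$, with rational $0<a<\frac12$, has a single harmonic. For any effective frequency with $c'\ne0$, such as $c(p)=p$, and any $d\ge2$, there is thus an automaton for which $\mu(t)=m_t(p)-\frac12$ satisfies

$$\mu(t)=a\cos[c(p)t]+o(1),\qquad \mu(t+1)+\mu(t-1)=2\cos[c(p)]\,\mu(t)+o(1).\tag{20}$$

This is the linear form of (1). The evolution is quasiperiodic for all but countably many $p$. No one-dimensional system has this family of solutions.

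In (20) the coefficient depends on $p$. For a law which does not, take McMillan's integrable map,$^{18}$

$$\mu(t+1)+\mu(t-1)=\frac{\mu(t)}{1+\mu^2(t)},\tag{21}$$

which has the form (1) for $|\mu|<1$. We use Jacobi's elliptic functions$^{19}$ with modulus $p$ and complete integrals $K,K'$. Define $\beta\in(0,K)$ by $2\,\mathrm{cn}\,\beta=\mathrm{dn}^2\beta$, and put $\alpha=p\,\mathrm{sn}\,\beta/\mathrm{dn}\,\beta$. The addition formula

$$\mathrm{cn}(z+\beta)+\mathrm{cn}(z-\beta)=\frac{2\,\mathrm{cn}\,z\;\mathrm{cn}\,\beta}{\mathrm{dn}^2\beta+p^2\,\mathrm{sn}^2\beta\;\mathrm{cn}^2z}$$

shows that $\mu(t)=\alpha\,\mathrm{cn}(\beta t)$ solves (21). The corresponding pair is

$$F=\tfrac12+\alpha\,\mathrm{cn}(2K\theta/\pi),\qquad c=\frac{\pi\beta}{2K}.\tag{22}$$

Expansion in the modulus gives $\alpha=O(p)$ and $\cos c=\frac12-\frac9{32}p^2+O(p^4)$, the latter being analytic in $p^2$. So $0<F<1$ and $c'\ne0$ on any interval $I$ close enough to zero. The pair is effective, by the standard algorithms for elliptic functions.$^{20}$ Its odd harmonics are proportional to $1/\cosh(n\pi K'/2K)$, and this merely exponential decay violates (5).

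It follows that, for each $d\ge3$, a single automaton obeys the fixed reversible nonlinear law (21) asymptotically, with the initial density selecting the invariant curve. No automaton or coupled-map lattice in $d\le2$ converges to these orbits.

Theorem 2 also shows how abruptly a frequency can vary. Let $c:I\to(0,\pi)$ be continuous and effective, but not necessarily differentiable, and take $f_t=\frac12[1+\cos c(p)t]$. Then *(6) holds if and only if $c$ is Hölder continuous with exponent $2/d$.*

Sufficiency is immediate. For necessity, (6) provides $\delta$ and $t_*$ such that $|\cos c(p)t-\cos c(q)t|\le\frac12$ for $t_*\le t\le T=\lfloor(\delta/|p-q|)^{2/d}\rfloor$. With $\Delta=c(p)-c(q)$, the mean square of this difference over $1\le t\le T$ equals

$$1-\frac1T\sum_{t=1}^T\cos\Delta t+O(1/T).$$

For large $T$ the sum must therefore exceed $T/2$. It is at most $\pi/|\Delta|$, so $|\Delta|\le2\pi/T=O(|p-q|^{2/d})$. In particular, a square-root singularity of the frequency at fixed amplitude is approximable precisely for $d\ge4$.

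In summary, we have classified the efficiently computable quasiperiodic states whose frequency is tuned by the initial density. One dimension locks the frequency. Two dimensions allow it to vary, but force a Gaussian decay of the harmonics, which is a rigorous counterpart of the weak higher harmonics noted in Ref. 6. From three dimensions on, locality places no restriction on the waveform, and nonlinear second-order dynamics can hold exactly at large times. The restrictions apply to every finite-range model, with or without noise. The automata which attain them are specially designed and have many states, and we have not shown that they withstand noise. Proving that the simple totalistic rules of Ref. 3 oscillate remains a separate problem.
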